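\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathscr F}
\newcommand{\G}{\mathscr G}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\SMR}{\mathrm{SMR}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\nr}[1]{\Big\|#1\Big\|}

\begin{document}

\title{Stochastic maximal $L^p$-regularity in arbitrary Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize stochastic maximal $L^p$-regularity without any assumption on the underlying Banach space. The criterion consists of a square function estimate and of two inequalities which localize the UMD property and the $R$-boundedness of stochastic convolutions to the spectral scales of the operator. In the same generality we show that stochastic maximal $L^p$-regularity implies analyticity of the semigroup and $R$-boundedness of $\{tAS(t):t>0\}$, and that it does not depend on the noise, the bounded time interval or $p\in(2,\infty)$. On $L^q(0,1)$ with $1<q<\infty$ and $q\ne2$ it does not imply deterministic maximal regularity.
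\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $-A$ generate a strongly continuous semigroup $S$ on a complex Banach space $X$. Stochastic maximal $L^p$-regularity is the estimate $\|A^{1/2}U\|_{L^p}\lesssim\|G\|_{L^p}$ for the solution of
\[dU+AU\,dt=G\,dW,\qquad U(0)=0.\]
Much of the theory of nonlinear parabolic SPDEs rests on this estimate. We refer to the survey \cite{AVs}, where the search for a necessary and sufficient condition is Problem 2.

The abstract theory has been developed under three assumptions on $X$: the UMD property, type $2$, and condition $(S_p)$. The last one requires the operators
\[J_\delta G(t):=\delta^{-1/2}\int_{(t-\delta)\vee0}^tG\,dW,\qquad\delta>0,\]
to be $R$-bounded on adapted $L^p$-processes. Under these assumptions, van Neerven, Veraar and Weis \cite{NVW12,NVW15} proved that a bounded $H^\infty$-calculus of angle $<\pi/2$ is sufficient. In the same setting Lorist and Roodenburg \cite{LR} recently showed that stochastic maximal regularity is equivalent to an upper square function estimate. By an example of Lorist, van Neerven, Veraar and Weis \cite{LNVW}, this equivalence fails without $(S_p)$.

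For UMD spaces with type $2$, Agresti and Veraar \cite{AV} proved that stochastic maximal regularity implies analyticity of $S$, together with stochastic versions of other permanence properties from Dore's deterministic theory \cite{Dore}. Lorist and Veraar \cite{LV} added the independence of $p$. Dore's theory itself needs no assumption on $X$.

Our aim is to remove all three assumptions. For every Banach space $X$ and every $p\in[2,\infty)$ we prove the following, where $\Psi(t)=(tA)^{1/2}S(t)$ and $t_n=2^{-n}\tau$.
\begin{itemize}
\item If $S$ is bounded, then $A$ has stochastic maximal $L^p$-regularity if and only if $S$ is bounded analytic, the square function estimate holds, and
\[\nr{\sum_n\Psi(t_n)d_n}_p\lesssim\nr{\sum_n\e_nd_n}_p,\qquad
\nr{\sum_n\e_n\Psi(t_n)J_{t_n}G_n}_p\lesssim\nr{\sum_n\e_nG_n}_p\]
for all $\tau>0$, martingale differences $d_n$ and adapted step processes $G_n$. This is the main result (Theorem \ref{thm:main}). None of the three estimates can be omitted (Proposition \ref{prop:indep}).
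\item In that case $\{tAS(t):t>0\}$ is $R$-bounded (Theorem \ref{thm:analytic}).
\item The results of \cite{AV} on the noise, the time interval, exponential stability and power weights remain true, as does the independence of $p$ from \cite{LV} (Sections \ref{s:SMR} and \ref{s:p}).
\item For perturbations which preserve two fractional domains, the $R$-boundedness in the second item is necessary and sufficient (Theorem \ref{thm:pert}).
\end{itemize}
By Weis' theorem \cite{We}, deterministic maximal regularity on a UMD space amounts to the $R$-boundedness of both $\{tAS(t)\}$ and $\{S(t)\}$. Theorem \ref{thm:counter} shows that the second half does not follow from stochastic maximal regularity, even on $L^q$. It also provides operators with stochastic maximal regularity on spaces without type $2$ and on spaces without UMD.

The main difficulty is that the It\^o isomorphism is unavailable, and the reduction to deterministic integrands used in \cite{AV,LV} is false in general. We show instead that stochastic maximal regularity supplies the martingale inequalities which are needed. To this end we build a process on a dyadic tree whose stochastic convolution reproduces a given martingale. Deriving martingale inequalities from singular integrals goes back to Bourgain \cite{Bou}. With $\Psi$ replaced by the identity, the first inequality above is one of Garling's one-sided UMD inequalities \cite{Gar}.

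\subsubsection*{Notation}
Throughout, $p\in[2,\infty)$ and $t_n=2^{-n}\tau$ with $\tau>0$. Sums over $n$ run from $1$ to $N$, and implicit constants never depend on $\tau$ or $N$. We write $\|\cdot\|_p$ for the $L^p$-norm in all variables which have not been fixed: signs, $\omega$ and time.

\section{Preliminaries}

\subsection{Random sums}
Let $(\e_n)$ and $(\gamma_n)$ be real Rademacher and standard Gaussian sequences, independent of everything else. A family $\mathscr T\subseteq\mathscr L(X)$ is \emph{$R$-bounded} if $\|\sum\e_nT_nx_n\|_p\le C\|\sum\e_nx_n\|_p$ for all $T_n\in\mathscr T$ and $x_n\in X$. We use without comment the Kahane--Khintchine inequalities, the contraction principle, the domination of Rademacher sums by Gaussian sums, and the stability of $R$-bounds under sums, products, strong limits and averages; see \cite[Chapters 6 and 8]{HNVW}. We call a function $T:(0,\infty)\to\mathscr L(X)$ \emph{dyadically $R$-bounded} if
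\[\nr{\sum_n\e_nT(t_n)x_n}_p\lesssim\nr{\sum_n\e_nx_n}_p.\]

\subsection{Analytic semigroups}
For fractional powers and functional calculus we refer to \cite{Haase}. If $S$ is bounded analytic and $\beta>0$, put
\[\Psi_\beta(t):=(tA)^\beta S(t),\qquad\Psi:=\Psi_{1/2},\qquad V(t):=\frac1t\int_0^tS(s)\,ds.\]
These functions are bounded, and $\Psi_{m\beta}(mt)=m^{m\beta}\Psi_\beta(t)^m$ for integers $m\ge1$. For $0<\beta<\beta'$ the Gamma integral gives
\begin{equation}\label{eq:sub}
\Psi_\beta(t)=\int_1^\infty\Psi_{\beta'}(at)\,\frac{(a-1)^{\beta'-\beta-1}}{\Gamma(\beta'-\beta)\,a^{\beta'}}\,da.
\end{equation}
The density is integrable. Thus a bound for a sum which is linear in the $\Psi_{\beta'}(t_n)$, uniform in $\tau$, carries over to $\Psi_\beta$.

\begin{lemma}\label{lem:div}
If $\Psi$ is dyadically $R$-bounded, then for $k=1,2$ there is a dyadically $R$-bounded function $\Lambda_k$, commuting with $S$, such that $\Lambda_k(t)V(t)^k=\Psi(t)$.
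\end{lemma}
\begin{proof}
Take $\Lambda_k(t)=\sum_{j\ge1}j^{-3/2}\Psi_{k+1/2}(jt)$. It is dyadically $R$-bounded because $\Psi_{k+1/2}$ is a multiple of a power of a dilate of $\Psi$. The identity follows from $tAV(t)=I-S(t)$ and
\[\sum_{j\ge1}j^{-3/2}(jz)^{k+1/2}e^{-jz}=z^{1/2}e^{-z}\Big(\frac z{1-e^{-z}}\Big)^k,\qquad k=1,2.\qedhere\]
\end{proof}

\subsection{Stochastic convolutions}\label{ss:conv}
A \emph{stochastic basis} is a probability space with a filtration $\F$ and an $\F$-Brownian motion $W$. Let $D\subseteq X$ be a subspace and $Y$ a Banach space. Let $K(t):D\to Y$ be linear maps such that $K(\cdot)x$ is piecewise $C^1$ on $[0,\infty)$ for each $x\in D$.

A \emph{step process} is a finite sum of processes $\one_{F\times(a,b]}x$ with $F\in\F_a$ and $x\in D$. An \emph{elementary process} is a bounded progressively measurable process which vanishes for large $t$ and takes values in a finite-dimensional subspace of $D$. For such $G$, the martingale $M=\int_0^\cdot G\,dW$ is a classical stochastic integral. We extend it by zero to $t<0$ and define
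\[K\diamond G(t):=\int_0^tK(t-s)\,dM(s)\]
pathwise, as a Riemann--Stieltjes integral. We write $\diamond_W$ if $W$ has to be specified. Integration by parts gives
\begin{equation}\label{eq:path}
\sup_{t\le R}\nr{\int_0^tK(t-s)\,dm(s)}\le C\sup_{t\le R}\|m(t)\|
\end{equation}
for every continuous path $m$ in the given subspace, where $C$ depends only on $K$, $R$ and the subspace. By the finite-dimensional Burkholder--Davis--Gundy inequality, $L^p$-estimates for $K\diamond G$ therefore extend from step processes to elementary processes.

For $f\in C^1([0,R];X)$ we recall that $\|f\|_{\gamma(0,R;X)}=\|\int_0^Rf\,dW\|_{L^2(\Omega;X)}$.

\section{Stochastic maximal $L^p$-regularity}\label{s:SMR}

From now on $X$ is an arbitrary Banach space and $-A$ generates a strongly continuous semigroup $S$ with growth bound $\omega_0(-A)$.

\subsection{Main definitions}
For kernels built from $S$ we take $D=D(A^2)$.

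\begin{definition}\label{def:SMR}
Let $T\in(0,\infty]$, $w>\omega_0(-A)$ and $K(t)=(w+A)^{1/2}S(t)$. We write $A\in\SMR(p,T)$ if, for all step processes $G$,
\begin{equation}\label{eq:SMR}
\|K\diamond G\|_{L^p(\Omega\times(0,T))}\le C\|G\|_{L^p(\Omega\times(0,T))}.
\end{equation}
We write $A\in\SMR^0(p)$ if $S$ is bounded and \eqref{eq:SMR} holds with $w=0$ and $T=\infty$.
\end{definition}

Different values of $w>\omega_0(-A)$ give equivalent norms on the left. For UMD spaces with type $2$ these are the classes of \cite{AV}, by density and Lemma \ref{lem:noise} below.

The estimate \eqref{eq:SMR} extends to finite sums of processes $\one_{F\times(a,b]}f$ with $F\in\F_a$ and $f\in C^1([a,b];D(A^2))$. Indeed, approximate $f$ uniformly by step functions of uniformly bounded variation. Then the Riemann--Stieltjes integrals against $W$ converge pathwise, and Fatou's lemma applies.

\subsection{Independence of the noise}
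\begin{lemma}\label{lem:noise}
Let $K$ be any kernel as in Subsection \ref{ss:conv}, and suppose \eqref{eq:SMR} holds on one stochastic basis. Then for every filtration $\F$, every $\R^N$-valued $\F$-Brownian motion $(W_n)$ and all step processes $G_n$,
\[\nr{\sum_nK\diamond_{W_n}G_n}_p\le C\nr{\sum_n\e_nG_n}_p,\]
where time runs over $(0,T)$.
\end{lemma}
\begin{proof}
It suffices to work on $(0,R]$ with $R\le T$ finite. Partition this interval into $I_1,\dots,I_m$ so that $(G_n)$ has a constant value $\xi_j\in D^N$ on $I_j$. Let $w_j\in\R^N$ be the increment of $(W_n)$ over $I_j$.

Let $W'$ be the Brownian motion for which \eqref{eq:SMR} is known. Let $r_n$ be equal on each $I_j$ to a rescaled copy of the $n$th Rademacher function, and put $W_n'=\int_0^\cdot r_n\,dW'$. Each $W_n'$ is a Brownian motion. By orthogonality, the increment $w_j'$ of $(W_n')$ over $I_j$ has the law of $w_j$.

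The variable $\xi_j$ takes finitely many values, and $w_j$ is independent of $(\xi_1,w_1,\dots,w_{j-1},\xi_j)$. We sample the successive conditional laws of the $\xi_j$ with independent uniform variables $u_j$ on an auxiliary space. This yields Borel functions $\xi_j'$ of $u_1,\dots,u_j,w_1',\dots,w_{j-1}'$ such that $(\xi_j',w_j')_j$ has the law of $(\xi_j,w_j)_j$. Let $(G_n')$ have the value $\xi_j'$ on $I_j$. For fixed $u$, the process $G'=\sum r_nG_n'$ is a step process on the basis of $W'$. Applying \eqref{eq:SMR} and integrating in $u$ gives $\|K\diamond_{W'}G'\|_p\le C\|\sum\e_nG_n\|_p$.

The piecewise linear interpolations of $\sum\int G_n\,dW_n$ and of $\int G'\,dW'=\sum\int G_n'\,dW_n'$ along the partition have the same law. The interpolation errors are bounded by a fixed multiple of those of the $W_n$ and $W_n'$. Their suprema thus tend to zero in $L^p$ with the mesh, and \eqref{eq:path} concludes the proof.
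\end{proof}

Hence Definition \ref{def:SMR} does not depend on the basis. It is also unchanged if one uses a cylindrical Brownian motion in a Hilbert space $H\ne\{0\}$ and the norm of $\gamma(H,X)$. In particular, we may restart $W$ at a bounded stopping time, rescale it, and assume the usual conditions on $\F$.

We also apply the lemma to diagonal kernels on $X^N$ with the norm $\|\sum\e_nx_n\|_p$. Together with Brownian scaling this gives the following.

\begin{remark}\label{r:scale}
For $T_1,\dots,T_N\in\mathscr L(X)$, the best constant in $\|\sum\e_nT_nJ_{ct_n}G_n\|_p\le C\|\sum\e_nG_n\|_p$ depends neither on $c>0$ nor on the stochastic basis.
\end{remark}

\subsection{The time interval and exponential stability}
The next result reduces all questions to the class $\SMR^0(p)$. The decomposition in its proof is that of \cite[Theorem 5.2]{Dore} and \cite[Theorem 5.2]{AV}.

\begin{proposition}\label{prop:T}
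Let $T<\infty$ and $w>\omega_0(-A)$.
\begin{enumerate}[\rm(1)]
\item $A\in\SMR(p,T)$ if and only if $w+A\in\SMR^0(p)$. In particular, $\SMR(p,T)$ is independent of $T<\infty$.
\item $A\in\SMR(p,\infty)$ if and only if $A\in\SMR(p,T)$ and $\omega_0(-A)<0$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1): Put $K_w(t)=e^{-wt}K(t)$. Since $K_w\diamond G(t)=e^{-wt}K\diamond(e^{w\cdot}G)(t)$, the estimates for $K$ and $K_w$ on $(0,T)$ are equivalent. Assume that they hold. Let $I_j=(jT/2,(j+1)T/2]$ and $v_j=K_w\diamond(\one_{I_j}G)$. Restarting at $jT/2$ bounds $v_j$ on $I_j\cup I_{j+1}$. Moreover, $v_j(t+r)=e^{-wr}S(r)v_j(t)$ for $t\in I_{j+1}$ and $r\ge0$. Thus, for some $c>0$,
\[\|v_j\|_{L^p(\Omega\times I_{j+k})}\lesssim e^{-ck}\|\one_{I_j}G\|_p,\qquad k\ge0.\]
Young's inequality for sequences gives the estimate for $K_w$ on $\R_+$.

(2): Sufficiency is (1) with $w=0$. Conversely, take $G=\one_{(0,1]}S(\cdot)x$ with $x\in D(A^3)$. Then $K\diamond G(t)=W(1)(w+A)^{1/2}S(t)x$ for $t\ge1$. Hence $\|S(\cdot)x\|_{L^p(1,\infty;X)}\lesssim\|x\|$, and this extends to all $x\in X$. The Datko--Pazy theorem \cite[Theorem V.1.8]{EN} gives $\omega_0(-A)<0$.
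\end{proof}

In the rest of the paper $K(t):=A^{1/2}S(t)$.

\section{Analyticity and $R$-boundedness}

In view of Proposition \ref{prop:T}, the next theorem removes the hypotheses on $X$ from \cite[Theorem 4.1]{AV} and strengthens its conclusion. For $R$-boundedness derived from square function estimates for both $A$ and $A^*$ on $L^q$, see \cite{LeM}.

\begin{theorem}\label{thm:analytic}
If $A\in\SMR^0(p)$, then $S$ is bounded analytic and $\{\Psi_\beta(t):t>0\}$ is $R$-bounded for every $\beta>0$.
\end{theorem}
\begin{proof}
\emph{Step 1.} Apply Lemma \ref{lem:noise} to $G_n=\one_{(0,2R]}x_n$ with $x_n\in D$. At time $t\le 2R$ the resulting process has the law of $\sum\int_0^tK(s)x_n\,dW_n(s)$, whose $L^p$-norm increases with $t$. Integrating over $(R,2R)$ gives
\begin{equation}\label{eq:multiSF}
\nr{\sum_n\int_0^RK(s)x_n\,dW_n(s)}_p\le2^{1/p}C\nr{\sum_n\e_nx_n}_p.
\end{equation}
Condition on the independent Gaussian variables $\int h_n\,dW_n$, where the $h_n$ are real unit vectors in $L^2(0,R)$. This shows that the operators $\int_0^Rh(s)K(s)\,ds$ with $\|h\|_2\le1$ are $R$-bounded, uniformly in $R$. Take for $h$ the real and imaginary parts of $(\Re\lambda)^{1/2}e^{-\lambda s}$ and let $R\to\infty$. It follows that
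\[\{(\Re\lambda)^{1/2}A^{1/2}(\lambda+A)^{-1}:\Re\lambda>0\}\]
is $R$-bounded. Put $\Phi(\lambda)=\lambda A(\lambda+A)^{-2}$. By squaring, there is an $L$ such that $\{\Phi(\lambda):|\arg\lambda|\le\frac\pi2-\delta\}$ has $R$-bound at most $L/\delta$ for all $\delta\in(0,\frac\pi8)$.

\emph{Step 2.} Fix such a $\delta$ with $4L\delta\le\frac12$. Let $|\arg\lambda|=\frac\pi2-\delta$ and $0\le\theta\le2\delta$. Put $\mu_\pm=e^{\pm i\theta}\lambda$ and $\kappa=2-2\cos\theta\le4\delta^2$. On $D(A^2)$ we have
\[(\mu_++A)(\mu_-+A)=(I-\kappa\Phi(\lambda))(\lambda+A)^2.\]
By the Neumann series, the inverses $(I-\kappa\Phi(\lambda))^{-1}$ exist and form an $R$-bounded family. Hence $\mu_\pm\in\rho(-A)$, and a computation with rational functions gives
\[\Phi(\mu_+)+\Phi(\mu_-)=\big((2-\kappa)\Phi(\lambda)+2\kappa\Phi(\lambda)^2\big)(I-\kappa\Phi(\lambda))^{-2}.\]
One of $\mu_\pm$ lies in the sector of Step 1, and the other runs through all $\mu$ with $\frac\pi2-\delta\le|\arg\mu|\le\frac\pi2+\delta$. So $\Phi$ is $R$-bounded on $|\arg\mu|\le\frac\pi2+\delta$.

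Since $\Phi(\mu)=\mu\frac d{d\mu}[\mu(\mu+A)^{-1}]$, integration along circular arcs starting on $(0,\infty)$ shows that $\mu(\mu+A)^{-1}$ is bounded on this sector. Thus $S$ is bounded analytic. Let $\mathcal C$ be the upward oriented contour formed by the rays $|\arg\mu|=\frac{\pi+\delta}2$, $|\mu|\ge1$, and the arc of the unit circle through $1$ which joins them. Laplace inversion gives
\[tAS(t)=\frac1{2\pi i}\int_{\mathcal C}e^\mu\,\Phi(\mu/t)\,\frac{d\mu}\mu.\]
This proves the case $\beta=1$. Powers and \eqref{eq:sub} give all $\beta>0$.
\end{proof}

\section{The characterization}

We now state the main result of the paper.

\begin{theorem}\label{thm:main}
Let $X$ be a Banach space and $p\in[2,\infty)$. Then $A\in\SMR^0(p)$ if and only if $S$ is bounded analytic and there is a constant $C$ such that the following hold for all $R,\tau>0$ and $N\ge1$, with $t_n=2^{-n}\tau$ and $\Psi(t)=(tA)^{1/2}S(t)$.
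\begin{enumerate}
\item[\rm(SF)] For all $x\in D(A^2)$,
\[\|A^{1/2}S(\cdot)x\|_{\gamma(0,R;X)}\le C\|x\|.\]
\item[\rm(M$_p$)] For all $X$-valued $L^p$-martingale difference sequences $(d_n)_{n=1}^N$,
\[\nr{\sum_n\Psi(t_n)d_n}_p\le C\nr{\sum_n\e_nd_n}_p.\]
\item[\rm(J$_p$)] For all $X$-valued step processes $G_1,\dots,G_N$,
\[\nr{\sum_n\e_n\Psi(t_n)J_{t_n}G_n}_p\le C\nr{\sum_n\e_nG_n}_p.\]
\end{enumerate}
\end{theorem}

By Proposition \ref{prop:T}, the same conditions for $w+A$ characterize $\SMR(p,T)$ when $T<\infty$. The necessity of analyticity and of (SF) is contained in Theorem \ref{thm:analytic} and \eqref{eq:multiSF}. The remaining parts are proved in the next three subsections.

\subsection{Sufficiency}\label{ss:suff}
\emph{Step 1.} We first discretize (SF). Taking $d_n=\e_n'x_n$ in (M$_p$), with a second Rademacher sequence, shows that $\Psi$ is dyadically $R$-bounded. Condition $\int_0^\tau K(s)x\,dW(s)$ on the increments of $W$ over the disjoint intervals $(t_n,2t_n)$. By (SF),
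\[\nr{\sum_n\gamma_n\Psi(t_n)V(t_n)x}_2\lesssim\|x\|.\]
By Lemma \ref{lem:div}, the corresponding Rademacher sum remains bounded when $\Psi(t_n)V(t_n)$ is replaced by $\Psi(t_n)^2=\frac12\Psi_1(2t_n)$. Now \eqref{eq:sub} gives
\begin{equation}\label{eq:dSF}
\nr{\sum_n\e_n\Psi(t_n)x}_p\lesssim\|x\|.
\end{equation}

\emph{Step 2.} We show that \eqref{eq:dSF}, (M$_p$) and (J$_p$) imply $A\in\SMR^0(p)$. Let $G$ be a step process and $M=\int_0^\cdot G\,dW$. Since $A^{1/2}x=\int_0^\infty A^{3/2}S(v)x\,dv$ for $x\in D$, integration by parts yields
\begin{equation}\label{eq:rep}
\begin{aligned}
K\diamond G(t)&=A^{1/2}M(t)-\int_0^tA^{3/2}S(t-s)M(s)\,ds\\
&=\int_0^\infty A^{3/2}S(v)\big(M(t)-M(t-v)\big)\,dv\\
&=3^{3/2}\int_0^\infty\Psi(v)^3J_{3v}G(t)\,\frac{dv}v.
\end{aligned}
\end{equation}
The last integral is the limit as $m\to\infty$ of $\int_{2^m}^{2^{m+1}}\sum_{n=1}^{2m}\Psi(t_n)^3J_{3t_n}G(t)\frac{d\tau}\tau$. By Fatou's lemma it suffices to bound $\sum_n\Psi(t_n)^3J_{3t_n}G$.

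Put $J_\delta'=J_\delta-2^{-1/2}J_{\delta/2}$. Then $J_\delta'G(t)=\delta^{-1/2}(M(t-\delta/2)-M(t-\delta))$ and $J_\delta=\sum_{k\ge0}2^{-k/2}J'_{2^{-k}\delta}$ pathwise. For fixed $t$ and $c>0$ the intervals $(t-ct_n,t-ct_n/2]$ are consecutive. Hence $(\Psi(t_n)^2J'_{ct_n}G(t))_n$ is a martingale difference sequence. We apply (M$_p$), then (J$_p$) with Remark \ref{r:scale}, and then \eqref{eq:dSF}:
\begin{align*}
\nr{\sum_n\Psi(t_n)^3J'_{ct_n}G}_p&\lesssim\nr{\sum_n\e_n\Psi(t_n)J'_{ct_n}\Psi(t_n)G}_p\\
&\lesssim\nr{\sum_n\e_n\Psi(t_n)G}_p\lesssim\|G\|_p.
\end{align*}
The constants do not depend on $c$. Take $c=3\cdot2^{-k}$, multiply by $2^{-k/2}$ and sum over $k\ge0$.\qed

\subsection{Necessity of (M$_p$)}
Condition (M$_p$) is the case $F_n=d_n$ of the next proposition.

\begin{proposition}\label{prop:tree}
Let $A\in\SMR^0(p)$. Let $(\G_n)_{n=0}^N$ be a filtration on any probability space, with conditional expectations $\E_n$. For all $X$-valued $F_1,\dots,F_N\in L^p$,
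\begin{align}
\nr{\sum_n\Psi(t_n)(\E_n-\E_{n-1})F_n}_p&\lesssim\nr{\sum_n\e_nF_n}_p,\label{eq:P}\\
\nr{\sum_n\e_n\Psi(t_n)\E_nF_n}_p&\lesssim\nr{\sum_n\e_nF_n}_p.\label{eq:Stein}
\end{align}
\end{proposition}
\begin{proof}
The second estimate is the first one for $\e_nF_n$ and the filtration $\G_n\otimes\sigma(\e_1,\dots,\e_n)$. We prove \eqref{eq:P}.

\emph{Step 1: Reduction.} After increasing $N$ by one and adding a zero function, we may assume that all $F_n$ are $\G_N$-measurable. By approximation we may assume that $\G_N$ is finite and that the $F_n$ are $D$-valued. The atoms of $\G_0,\G_1,\dots$ can be selected successively by independent uniform variables. So we may take the probability space to be $[0,1]^{N+1}$, with coordinates numbered $0,\dots,N$ and with $\E_n$ integrating out the coordinates after $n$. Each $F_n$ is then a Borel function with finitely many values in $D$. Put $d_n=(\E_n-\E_{n-1})F_n$.

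\emph{Step 2: A process on the dyadic tree.} Let $\mathscr D_n$ be the partition of $(0,\tau]$ into left-open intervals of length $t_n$. Denote the left and right halves of an interval $Q$ by $Q^-$ and $Q^+$. Take a filtration with an $\R^N$-valued Brownian motion $(W_n)$ and independent $\F_0$-measurable uniform variables $U_Q$, $Q\in\mathscr D_0\cup\dots\cup\mathscr D_N$.

We attach a label $\xi_Q$ to each of these intervals. Put $\xi_{(0,\tau]}=U_{(0,\tau]}$. For $Q\in\mathscr D_{n-1}$ and $1\le n\le N$ put
\[g_Q=t_n^{-1/2}\int_{Q^-}dW_n,\qquad\xi_{Q^-}=U_{Q^-},\qquad
\xi_{Q^+}=\begin{cases}U_{Q^-}&\text{if }g_Q>0,\\U_{Q^+}&\text{if }g_Q\le0.\end{cases}\]
The triples $(g_Q,U_{Q^-},U_{Q^+})$ are independent of each other and of the root label. Let $\xi(s)\in[0,1]^{N+1}$ list the labels of the intervals containing $s$. It is uniformly distributed, also conditionally on all the $g_Q$. It is adapted, since $g_Q$ is known at the left endpoint of $Q^+$.

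Define the step processes
\[G_n(s)=\sum_{Q\in\mathscr D_{n-1}}\one_{Q^-}(s)F_n(\xi(s)),\]
and let $u=\sum_nK\diamond_{W_n}G_n$. By Lemma \ref{lem:noise} and the contraction principle,
\begin{equation}\label{eq:u}
\frac1\tau\int_0^\tau\|u(t)\|_p^p\,dt\le C^p\nr{\sum_n\e_nF_n}_p^p.
\end{equation}

\emph{Step 3: Conditioning on $\xi(t)$.} Fix $t$ and $n$, and let $Q\in\mathscr D_{n-1}$ contain $t$. Let $\mathscr H$ be generated by all the uniform variables and all $W_m$ with $m\ne n$. Then $W_n$ is independent of $\mathscr H$. Since $W_n$ only enters the labels of the right halves in $\mathscr D_n$, the whole process $G_n$ is $\mathscr H$-measurable.

If $t\in Q^-$, then $\xi(t)$ is $\mathscr H$-measurable too, and so $\E[K\diamond_{W_n}G_n(t)\,|\,\xi(t)]=0$. If $t\in Q^+$, then $\xi(t)$ is $\sigma(\mathscr H,g_Q)$-measurable, and
\[\E\big[K\diamond_{W_n}G_n(t)\,\big|\,\mathscr H,g_Q\big]=t_n^{-1/2}\int_{Q^-}K(t-s)\,g_QF_n(\xi(s))\,ds.\]
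Let $s\in Q^-$ and fix the value of $g_Q$. If it is positive, then $\xi(s)$ and $\xi(t)$ share the coordinates $0,\dots,n$. Otherwise they share the coordinates $0,\dots,n-1$. In both cases the remaining coordinates of $\xi(s)$ are uniform and independent of $\xi(t)$. Thus
\[\E[F_n(\xi(s))\,|\,\xi(t),g_Q]=\one_{\{g_Q>0\}}(\E_nF_n)(\xi(t))+\one_{\{g_Q\le0\}}(\E_{n-1}F_n)(\xi(t)).\]
As $g_Q$ is standard Gaussian and independent of $\xi(t)$, we obtain $\E[g_QF_n(\xi(s))\,|\,\xi(t)]=(2\pi)^{-1/2}d_n(\xi(t))$. Altogether,
\[\E[u(t)\,|\,\xi(t)]=\frac1{\sqrt{2\pi}}\sum_nB_n(t)d_n(\xi(t)),\]
where
\[B_n(t)=\sum_{Q\in\mathscr D_{n-1}}\one_{Q^+}(t)\,t_n^{-1/2}\int_{Q^-}K(t-s)\,ds.\]

\emph{Step 4: Averaging.} Since $\xi(t)$ is uniform, $\|\sum_nB_n(t)d_n\|_p\le\sqrt{2\pi}\,\|u(t)\|_p$ for every $t$. The mean of $B_n$ over $(0,\tau]$ is $\frac12(t_nA)^{1/2}V(t_n)^2$. Hence \eqref{eq:u} gives
\[\nr{\sum_n(t_nA)^{1/2}V(t_n)^2d_n}_p\le2\sqrt{2\pi}\,C\nr{\sum_n\e_nF_n}_p.\]
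By Theorem \ref{thm:analytic}, Lemma \ref{lem:div} applies. Replacing $F_n$ by $\Lambda_2(t_n)F_n$ yields \eqref{eq:P} with $\Psi_1$ in place of $\Psi$. We conclude by \eqref{eq:sub}.
\end{proof}

\subsection{Necessity of (J$_p$)}
Let $A\in\SMR^0(p)$. By Theorem \ref{thm:analytic}, the family $\mathscr T=\{(\delta A)^{1/2}S(r):r\ge\delta>0\}$ is $R$-bounded. Let $I_{n,j}=(jt_n,(j+1)t_n]$ for $j\ge-1$, and fix signs $\eta_{n,j}$. Given step processes $G_n$, put
\[\widetilde G_n(s)=\eta_{n,j}(t_nA)^{1/2}S(s-(j-1)t_n)G_n(s),\qquad s\in I_{n,j},\ j\ge0.\]
The operators here belong to $\pm\mathscr T$. The extension of \eqref{eq:SMR} described after Definition \ref{def:SMR} applies to $\sum\e_n\widetilde G_n$, so that
\begin{equation}\label{eq:tilde}
\nr{\sum_n\e_nK\diamond\widetilde G_n}_p\lesssim\nr{\sum_n\e_nG_n}_p.
\end{equation}
By the semigroup law,
\[K\diamond\widetilde G_n(t)=\sum_{j\ge0,\ jt_n<t}\eta_{n,j}\,t_n^{1/2}AS(t-(j-1)t_n)\int_{I_{n,j}\cap(0,t]}G_n\,dW.\]

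Define $i_n=i_n(t)$ by $t\in I_{n,i_n}$. Fix $l\in\{0,1\}$ and put $j_n=i_n-l$. Apply the operator
\[\eta_{n,j_n}(t_nA)^{1/2}S((j_n+3)t_n-t)\in\pm\mathscr T\]
to the $n$th term on the left of \eqref{eq:tilde}, and average over independent random signs $\eta_{n,j}$. Only the terms with $j=j_n$ survive. Adding the results for $l=0$ and $l=1$ gives $\|\sum\e_nY_n\|_p\lesssim\|\sum\e_nG_n\|_p$, where
\[Y_n(t)=t_nA^{3/2}S(4t_n)\int_{((i_n-1)t_n)\vee0}^tG_n\,dW.\]

For fixed $t$, the $\sigma$-algebras $\G_n=\F_{(t-t_n)\vee0}$ increase with $n$. Since $(i_n-1)t_n<t-t_n$,
\[\Psi(t_n)(I-\E_n)Y_n(t)=\tfrac1{25}\Psi_2(5t_n)J_{t_n}G_n(t).\]
By \eqref{eq:Stein} and the $R$-boundedness of $\Psi$, we obtain (J$_p$) with $\Psi_2(5t_n)$ in place of $\Psi(t_n)$. As $\tau$ is arbitrary, Remark \ref{r:scale} gives the same bound with $\Psi_2(at_n)$ for every $a>0$. Now \eqref{eq:sub} yields (J$_p$). This completes the proof of Theorem \ref{thm:main}.\qed

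\begin{remark}\label{r:special}
The theorem simplifies in the classical settings.
\begin{enumerate}[\rm(1)]
\item Condition (J$_p$) implies that $\Psi$ is dyadically $R$-bounded. Indeed, take $G_n=\one_{(0,2\tau]}x_n$ and $t\in(\tau,2\tau)$, absorb the signs of the resulting Gaussian factors into the $\e_n$, and use Jensen's inequality. Hence (M$_p$) can be omitted if $X$ is UMD.
\item If $X$ has type $2$, then (SF) implies \eqref{eq:multiSF} by the second embedding in \cite[Proposition 2.5]{AV}, and thus the conclusions of Theorem \ref{thm:analytic}. If $X$ also has UMD and $(S_p)$, then (J$_p$) and (M$_p$) follow. This recovers the characterization in \cite{LR}.
\item If $A$ has a bounded $H^\infty$-calculus of angle $<\pi/2$, then the operators $\sum\pm\Psi(t_n)$ are uniformly bounded. This gives \eqref{eq:dSF}. It also gives (M$_p$), since $\sum\Psi(t_n)d_n=\E_\e(\sum\e_m\Psi(t_m))(\sum\e_nd_n)$. For such $A$, on any Banach space, $\SMR^0(p)$ is therefore equivalent to (J$_p$).
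\end{enumerate}
\end{remark}

\section{Independence of $p$ and weighted inequalities}\label{s:p}

Let $A\in\SMR^0(p)$. For $v,h>0$, a bounded stopping time $\sigma$ and an elementary process $G$ we have
\begin{equation}\label{eq:one}
\E\sup_{0\le r\le h}\nr{\Psi(v)\int_\sigma^{\sigma+r}G\,dW}^p\lesssim h^{p/2-1}\,\E\int_\sigma^{\sigma+h}\|G\|^p\,ds.
\end{equation}
To see this, restart at $\sigma$ and apply (J$_p$) with $N=1$ to $\one_{(0,h]}G$. By Remark \ref{r:scale} we may use $J_{2h}$, which gives $(2h)^{-1/2}\int_0^hG\,dW$ at every $t\in(h,2h)$. Doob's inequality adds the supremum. We will combine \eqref{eq:one} with the following consequence of analyticity:
\begin{equation}\label{eq:decay}
\|A^{3/2}S(2v)x\|\lesssim v^{-3/2}\|\Psi(v)x\|.
\end{equation}

\subsection{Independence of $p$}
For UMD spaces with type $2$ the next theorem is due to \cite{LV}. Our proof uses a good-$\lambda$ argument for $q>p$. For $q<p$ it uses a Calder\'on--Zygmund decomposition obtained by slowing down the noise.

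\begin{theorem}
If $A\in\SMR^0(p)$ for some $p\in[2,\infty)$, then $A\in\SMR^0(q)$ for all $q\in(2,\infty)$. The same holds for $\SMR(p,T)$.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:T} only the first assertion needs a proof. Let $G$ be a step process.

\emph{The case $q>p$.} The process $u=K\diamond G$ is continuous and adapted, with $u(0)=0$. Put $f=\|u\|$ and $L=\sup_t\|S(t)\|$. For $R,\lambda>0$ define $\rho_0=0$ and
\[\sigma_j=\inf\{t\ge\rho_{j-1}:f(t)\ge2\lambda\}\wedge R,\qquad\rho_j=\inf\{t\ge\sigma_j:f(t)\le\lambda\}\wedge R.\]
On $(\sigma_j,\rho_j)$ we have $f>\lambda$ and
\[u(t)=S(t-\sigma_j)u(\sigma_j)+K\diamond(\one_{(\sigma_j,\rho_j]}G)(t),\]
where $\|u(\sigma_j)\|=2\lambda$. On the rest of $(0,R)$ we have $f\le2\lambda$. Summing \eqref{eq:SMR} over $j$ gives
\[\E\int_0^R(f-2L\lambda)_+^p\,dt\le C^p\,\E\int_0^R\one_{\{f>\lambda\}}\|G\|^p\,dt.\]
Integration against $\lambda^{q-p-1}d\lambda$ yields $\E\int_0^Rf^q\lesssim\E\int_0^Rf^{q-p}\|G\|^p$. The left side is finite by \eqref{eq:path}. Apply H\"older's inequality and let $R\to\infty$.

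\emph{The case $2<q<p$.} The class of step processes is stable under truncation by size. By homogeneity and Marcinkiewicz' interpolation argument, it suffices to show
\begin{equation}\label{eq:weak}
(\P\otimes dt)(\|K\diamond G\|>2)\lesssim\|G\|_2^2.
\end{equation}
Consider the clock
\[c(r)=\max_{0\le s\le r}\Big(s+\int_s^r\|G\|^2\Big).\]
It is adapted, continuous, nondecreasing and piecewise linear. We have $c(r)\ge r$, with equality for $r\ge R$ for some deterministic $R$. Moreover, $c'\ge\|G\|^2$ almost everywhere, with equality on $O=\{r:c(r)>r\}$.

Each component $(\sigma_j,\rho_j)$ of $O$ starts at a partition point of $G$, so their number is bounded. Their endpoints are stopping times, where we put $\sigma_j=\rho_j=R$ for missing components. As $c$ fixes these endpoints,
\[\ell_j:=\rho_j-\sigma_j=\int_{\sigma_j}^{\rho_j}\|G\|^2,\qquad\text{and so}\qquad\sum_j\E\ell_j\le\|G\|_2^2.\]

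Let $\theta(t)=\inf\{r:c(r)>t\}$ and $\widetilde\F_t=\F_{\theta(t)}$. By the Dambis--Dubins--Schwarz theorem, $\widetilde W=(\int_0^\cdot\sqrt{c'}\,dW)\circ\theta$ is an $\widetilde\F$-Brownian motion. Put $\widetilde G=(G/\sqrt{c'})\circ\theta$, with $0/0=0$. By the time change formulas in \cite[Section V.1]{RY}, this process is elementary, and $\widetilde M=\int_0^\cdot\widetilde G\,d\widetilde W$ satisfies $\widetilde M\circ c=M:=\int_0^\cdot G\,dW$. Furthermore, $\|\widetilde G\|\le1$ almost everywhere and $\|\widetilde G\|_2=\|G\|_2$. Hence $\widetilde u=K\diamond_{\widetilde W}\widetilde G$ satisfies
\begin{equation}\label{eq:good}
\|\widetilde u\|_p^p\le C^p\|G\|_2^2.
\end{equation}
The $\sigma_j$ are also $\widetilde\F$-stopping times, because $\{\sigma_j\le t\}=\{c(\sigma_j)\le t\}=\{\sigma_j\le\theta(t)\}$. The same holds for the $\rho_j$.

The difference $b=M-\widetilde M$ vanishes outside $O$. Since $c$ maps $[\sigma_j,\rho_j]$ into itself, on this interval we have
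\[\|\Psi(v)b(s)\|\le2Z_j(v),\qquad Z_j(v):=\sup_{\sigma_j\le r\le\rho_j}\|\Psi(v)(\widetilde M(r)-\widetilde M(\sigma_j))\|.\]
Let $O^*=\bigcup_j(\sigma_j,\rho_j+2\ell_j)$, so that $\E|O^*|\le3\|G\|_2^2$. By the first line of \eqref{eq:rep} and by \eqref{eq:decay},
\[\int_{\R_+\setminus O^*}\|K\diamond G-\widetilde u\|\,dt\lesssim\sum_j\ell_j\int_{\ell_j}^\infty v^{-3/2}Z_j(v)\,dv.\]
In view of \eqref{eq:good} and Chebyshev's inequality, \eqref{eq:weak} follows once the $j$th term is shown to have expectation $\lesssim\E\ell_j$.

Drop the index $j$. We have $Z(v)\le\sum_{k\in\Z}z_k(v)$, where
\[z_k(v)=\one_{\{\ell>2^k\}}\sup_{2^k\le r\le2^{k+1}}\|\Psi(v)(\widetilde M(\sigma+r)-\widetilde M(\sigma+2^k))\|.\]
Since $\{\ell>2^k\}\in\widetilde\F_{\sigma+2^k}$, estimate \eqref{eq:one} gives $\E z_k(v)^p\lesssim2^{kp/2}\P(\ell>2^k)$. We use
\[z_k\le\one_{\{\ell>2^k\}}y_k+y_k^{1-p}z_k^p,\qquad y_k=2^{k/2}(2^{-k}v)^{1/p}.\]
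Because $p>2$, the first terms contribute at most
\[\ell\sum_{2^k<\ell}2^{k(\frac12-\frac1p)}\int_\ell^\infty v^{-\frac32+\frac1p}\,dv\lesssim\ell.\]
In the second terms we use $2^k<\ell\le v$. Their expected contribution is then bounded by a multiple of
\[\sum_k2^{k/2}\,\P(\ell>2^k)\int_{2^k}^\infty v^{-\frac12}(2^{-k}v)^{\frac1p-1}\,dv\lesssim\sum_k2^k\,\P(\ell>2^k)\lesssim\E\ell.\qedhere\]
\end{proof}

\subsection{Power weights}
The next result extends \cite[Theorem 7.9]{AV}. As there, the underlying idea is due to Stein \cite{St}.

\begin{proposition}
Let $S$ be bounded and $\alpha\in(-1,\frac p2-1)$. Then $A\in\SMR^0(p)$ if and only if \eqref{eq:SMR} holds on $\R_+$ with $w=0$ and with $dt$ replaced by $t^\alpha dt$.
\end{proposition}
\begin{proof}
Let $A\in\SMR^0(p)$. Put $I_j=(2^j,2^{j+1}]$ and $G_j=\one_{I_j}G$ for $j\in\Z$. If $t\in I_{j+k}$ with $k\ge2$, only $v>t/2$ contributes to the second line of \eqref{eq:rep} for $G_j$. By \eqref{eq:one} and \eqref{eq:decay}, $\|K\diamond G_j(t)\|_p\lesssim t^{-1/2}2^{j(1/2-1/p)}\|G_j\|_p$. Using \eqref{eq:SMR} for $k=0,1$, we get
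\[\|K\diamond G_j\|_{L^p(\Omega\times I_{j+k})}\lesssim2^{-k(\frac12-\frac1p)}\|G_j\|_p,\qquad k\ge0.\]
The weight adds a factor $2^{k\alpha/p}$, and Young's inequality applies because $\frac\alpha p<\frac12-\frac1p$.

Conversely, the weight is comparable to a constant on $(R,2R]$. Hence the weighted estimate gives \eqref{eq:SMR} on $(0,R)$ for the basis restarted at $R$, with a constant independent of $R$. Apply Lemma \ref{lem:noise} and let $R\to\infty$.
\end{proof}

\section{Perturbation theory}

For perturbations of the same order as $A$, \cite[Theorem 6.1]{AV} assumes deterministic maximal regularity and equality of the fractional domains of orders $\alpha$ and $\alpha-\frac12$. We replace the first assumption by a necessary condition. The method is modelled on the comparison theorem for the $H^\infty$-calculus in \cite{KKW}.

\begin{theorem}\label{thm:pert}
Let $A\in\SMR(p,\infty)$, and let $-B$ generate an exponentially stable analytic semigroup on $X$. Suppose that $D(A^s)=D(B^s)$ and $\|A^sx\|\eqsim\|B^sx\|$ for two different nonzero real numbers $s$, at least one of which is positive. Then $B\in\SMR(p,\infty)$ if and only if $\{tBe^{-tB}:t>0\}$ is $R$-bounded.
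\end{theorem}
\begin{proof}
Necessity follows from Theorem \ref{thm:analytic}. For sufficiency, put $\widetilde\Psi_\beta(t)=(tB)^\beta e^{-tB}$. By taking powers and using \eqref{eq:sub}, these families are $R$-bounded for all $\beta>0$.

Order the two exponents and $0$ as $s_-<s_0<s_+$. Then $s_0\ge0$ and $U=A^{s_0}B^{-s_0}$ is an isomorphism of $X$. Fix $m>1+s_+-s_-$. For $s=s_\pm$ and $r=s-s_0$ we have
\begin{align*}
L(a,t)&:=\Psi_m(at)U\widetilde\Psi_m(t)=a^r\,\Psi_{m-r}(at)A^sB^{-s}\widetilde\Psi_{m+r}(t),\\
L'(a,t)&:=\widetilde\Psi_m(t)U^{-1}\Psi_m(at)=a^{-r}\,\widetilde\Psi_{m-r}(t)B^sA^{-s}\Psi_{m+r}(at).
\end{align*}
The middle factors extend to bounded operators. For fixed $a$, both families therefore have $R$-bound $\lesssim\min\{a,1/a\}^\delta$ for some $\delta>0$. The reproducing formula $\int_0^\infty\Psi(at)\Psi_m(at)x\frac{da}a=c_mx$, with $c_m>0$, gives
\begin{align*}
c_mU\widetilde\Psi_m(t)&=\int_0^\infty\Psi(at)L(a,t)\,\frac{da}a,\\
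c_m\widetilde\Psi_m(t)U^{-1}&=\int_0^\infty L'(a,t)\Psi(at)\,\frac{da}a.
\end{align*}
The first identity and Remark \ref{r:scale} transfer (M$_p$) and (J$_p$) from $\Psi$ to $\widetilde\Psi_m$. The second transfers \eqref{eq:dSF}. By \eqref{eq:sub} all three hold for $\widetilde\Psi_{1/2}$, and Step 2 of Subsection \ref{ss:suff} applies to $B$.
\end{proof}

\section{Counterexamples}

We use Schauder multipliers, as in the deterministic counterexamples of \cite{KL,Fa}. Let $X$ be a space of scalar families, and let $(P_n)_{n\ge1}$ be projections onto disjoint finite sets of coordinates which form a Schauder decomposition of $X$. Put $A=\sum2^nP_n$. The sequence $(e^{-2^nz})_{n\ge1}$ has variation at most $\frac{|z|}{\Re z}e^{-2\Re z}$, so summation by parts shows that $S$ is analytic and exponentially stable. With $P_n=0$ for $n\le0$,
\begin{equation}\label{eq:shift}
\Psi(t_n)=\sum_{k\in\Z}(2^k\tau)^{1/2}e^{-2^k\tau}P_{n+k}.
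\end{equation}
The coefficients are summable uniformly in $\tau$. It thus suffices to verify (M$_p$) and (J$_p$) with $P_{n+k}$ in place of $\Psi(t_n)$, uniformly in $k$.

Suppose that, for finitely supported $x$,
\begin{equation}\label{eq:hil}
\nr{\sum_n\gamma_nP_nx}_{L^2(\Omega;X)}\lesssim\|x\|_{\ell^2}\lesssim\|x\|_X.
\end{equation}
Then (J$_p$) holds for all $p\ge2$, because $\ell^2$ has $(S_p)$ for all $p\ge2$ by \cite[Section 3]{NVW12}. Also (SF) holds. Indeed, $\int_0^RK(s)x\,dW(s)=\sum g_nP_nx$ with jointly Gaussian $g_n$ satisfying $|\E g_ng_m|\le2^{-|n-m|/2}$. Their covariance matrix is bounded on $\ell^2$, so this sum is dominated in $L^2$ by a multiple of $\sum\gamma_nP_nx$.

\subsection{Independence of the three conditions}
\begin{proposition}\label{prop:indep}
For each $p\in[2,\infty)$, none of {\rm(SF)}, {\rm(M$_p$)} and {\rm(J$_p$)} can be omitted from Theorem \ref{thm:main}.
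\end{proposition}
\begin{proof}
On a Hilbert space every bounded analytic semigroup satisfies (M$_p$) and (J$_p$), whereas stochastic maximal regularity can fail \cite[Proposition 5.4]{AV}. The diagonal operator on $\ell^2(\ell^r)$, $r>2$, from \cite[Corollary 3.8]{LNVW} fails stochastic maximal regularity as well. It has a bounded $H^\infty$-calculus of angle zero on a space with finite cotype, and so satisfies (SF) and (M$_p$).

For (M$_p$), let $X$ be the completion of the finitely supported functions on the rooted binary tree under
\[\|x\|=\|x\|_{\ell^2}+\sup_v\Big|\sum_{u\preceq v}x(u)\Big|,\]
where the sum runs over the path from the root to $v$. Let $P_n$ be the restriction to level $n$, the root having level $1$. The partial sums of the $P_n$ are contractive.

To prove \eqref{eq:hil} we use the heavy path decomposition of \cite{ST}. Let $\|x\|_{\ell^2}=1$. Join each vertex to one child whose subtree carries at least as much $|x|^2$-mass as that of the other child. This partitions the tree into paths. A path $\pi$ has \emph{rank} $k$ if it is reached from the root after $k$ changes of path. In that case its mass $m_\pi$ is at most $2^{-k}$.

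Let $Z_\pi$ be the maximal modulus of the partial sums of $\sum\gamma_nP_nx$ along $\pi$. Doob's inequality gives $\E Z_\pi^4\lesssim m_\pi^2$. Summing over the paths of rank $k$, we get $\|\max_{\operatorname{rank}\pi=k}Z_\pi\|_4\lesssim2^{-k/4}$. The path from the root to any vertex consists of initial segments of at most one $\pi$ of each rank. Summation over $k$ proves \eqref{eq:hil}, and hence (SF) and (J$_p$).

Now let $(v_n)$ be a uniformly random branch, and let $v_n'$ be the sibling of $v_n$. Put $d_1=0$ and $d_n=\one_{\{v_n\}}-\one_{\{v_n'\}}$ for $n\ge2$. These are martingale differences, and $\Psi(2^{-n})d_n=e^{-1}d_n$. We have $\|\sum d_n\|\ge N-1$, while $\|\sum\e_nd_n\|_p\lesssim\sqrt N$ by \eqref{eq:hil}. So (M$_p$) fails.
\end{proof}

In the last example \eqref{eq:SMR} does hold for deterministic $G$. The martingale differences in Subsection \ref{ss:suff} are then independent and symmetric, so the dyadic $R$-boundedness from Remark \ref{r:special}(1) can replace (M$_p$). Thus the reduction in \cite[Proposition 3.7]{AV} does not extend to all Banach spaces.

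\subsection{Stochastic versus deterministic maximal regularity}
Operators which are almost $R$-sectorial without being $R$-sectorial were constructed in \cite[Chapter 6]{KLW}. The next result shows that stochastic maximal regularity does not close this gap.

\begin{theorem}\label{thm:counter}
Let $E$ have an unconditional basis and not be isomorphic to a Hilbert space. On $X=\ell^2\oplus E$ there is an operator $A$ which belongs to $\SMR(p,\infty)$ for all $p\in[2,\infty)$ and for which $\{S(t):0<t\le1\}$ is not $R$-bounded.

In particular, for $1<q<\infty$ with $q\ne2$, there is an operator on $L^q(0,1)$ which has stochastic but not deterministic maximal regularity.
\end{theorem}
\begin{proof}
The second assertion follows from the first, the isomorphism $L^q\simeq\ell^2\oplus L^q$ and \cite{We}.

\emph{Step 1: The basis.} Let $N_k=16^k$. Let $H_k$ be the span of $e_m(\theta)=e^{im\theta}$, $1\le m\le2N_k$, in $L^2((-\pi,\pi),|\theta|^{-1/2}d\theta)$. The partial sum projections of the exponentials are uniformly bounded in this space \cite{Ba}. As the weight is bounded below, the norm dominates the $\ell^2$-norm of the coefficients.

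Put $a_k=\sum_{m\le N_k}e_m$ and $b_k=e^{iN_k\theta}a_k$. These vectors have equal norms and a real inner product, so $a_k+b_k\perp a_k-b_k$. We have $|a_k|\le\min\{N_k,\pi/|\theta|\}$, and $|a_k\pm b_k|\gtrsim N_k$ on $[1/N_k,2/N_k]$. Hence $\|a_k\pm b_k\|\eqsim N_k^{3/4}$. Define
\[u_k=\frac{a_k+b_k}{\|a_k+b_k\|},\qquad y_k=\frac{a_k-b_k}{\|a_k+b_k\|}.\]
The coefficients of $u_k$ and $y_k$ are $O(8^{-k})$. Since $\int|a_k||\theta|^{-1/2}d\theta\lesssim N_k^{1/2}$,
\begin{equation}\label{eq:small}
\|u_k\|_{\ell^2}\lesssim2^{-k},\qquad|\langle e_m,u_k\rangle|\lesssim2^{-k}.
\end{equation}

Realize $X$ as $\big(\bigoplus_k(H_k\ominus\C u_k)\big)_{\ell^2}\oplus E$, and identify $u_k$ with the $k$th vector of a normalized unconditional basis of $E$. The $H_k$ then form a Schauder decomposition of $X$, and their norms are uniformly equivalent to the induced ones. Listing the exponentials block by block gives a seminormalized basis $(f_n)$ of $X$. Let $Af_n=2^nf_n$.

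\emph{Step 2: Stochastic maximal regularity.} The first bound in \eqref{eq:small} gives $\|x\|_{\ell^2}\lesssim\|x\|_X$ for the coefficients with respect to $(f_n)$. For finitely many $x_k\in H_k$ we have
\[\nr{\sum_kx_k}_X\lesssim\Big(\sum_k\|x_k\|_{H_k}^2\Big)^{1/2}+\sum_k|\langle x_k,u_k\rangle|.\]
Let $(z_n)$ be scalar martingale differences. Apply Burkholder's square function inequality in the Hilbert space $\bigoplus H_k$ to the first term, and in $\C$ to each of the others. By the second bound in \eqref{eq:small},
\[\nr{\sum_nz_nf_n}_{L^p(\Omega;X)}\lesssim\nr{\Big(\sum_n|z_n|^2\Big)^{1/2}}_p.\]
Independent Gaussian $z_n$ give \eqref{eq:hil}, and hence (SF) and (J$_p$). For $X$-valued martingale differences $d_n$ and $k\in\Z$ the same inequality gives
\[\nr{\sum_nP_{n+k}d_n}_p\lesssim\nr{\Big(\sum_n\|d_n\|_{\ell^2}^2\Big)^{1/2}}_p\lesssim\nr{\sum_n\e_nd_n}_p.\]
By \eqref{eq:shift}, (M$_p$) holds. Theorem \ref{thm:main} yields $A\in\SMR(p,\infty)$.

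\emph{Step 3: Failure of $R$-boundedness.} Let $f_{n_k}$ be the last exponential in $a_k$, and put $s_k=2^{-n_k}$. The sums $\sum_n|e^{-2^ns_k}-\one_{\{n\le n_k\}}|$ are bounded in $k$. Hence both $S(s_k)u_k$ and $S(s_k)y_k$ differ from $\frac12(u_k+y_k)$ by $O(8^{-k})$ in norm.

Suppose that $\{S(s_k):k\ge1\}$ is $R$-bounded. Since the errors are summable, for all finitely supported scalar sequences $(c_k)$ we get
\[\nr{\sum_k\e_kc_k(u_k+y_k)}_2\lesssim\min\Big\{\nr{\sum_k\e_kc_ku_k}_2,\ \nr{\sum_k\e_kc_ky_k}_2\Big\}.\]
Projecting onto the two summands of $X$ shows that the two norms on the right are equivalent. The second one is equivalent to $\|(c_k)\|_{\ell^2}$. By unconditionality, $E$ is then isomorphic to $\ell^2$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AV} A.~Agresti and M.~Veraar. Stability properties of stochastic maximal $L^p$-regularity. \emph{J. Math. Anal. Appl.}, 482(2):123553, 2020. arXiv:1901.08408.

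\bibitem{AVs} A.~Agresti and M.~Veraar. Nonlinear SPDEs and maximal regularity: an extended survey. arXiv:2501.18561, 2025.

\bibitem{Ba} K.I. Babenko. On conjugate functions. \emph{Doklady Akad. Nauk SSSR}, 62:157--160, 1948.

\bibitem{Bou} J.~Bourgain. Some remarks on Banach spaces in which martingale difference sequences are unconditional. \emph{Ark. Mat.}, 21:163--168, 1983.

\bibitem{Dore} G.~Dore. Maximal regularity in $L^p$ spaces for an abstract Cauchy problem. \emph{Adv. Differential Equations}, 5:293--322, 2000.

\bibitem{EN} K.-J. Engel and R.~Nagel. \emph{One-parameter semigroups for linear evolution equations}. Springer, 2000.

\bibitem{Fa} S.~Fackler. The Kalton--Lancien theorem revisited: maximal regularity does not extrapolate. \emph{J. Funct. Anal.}, 266:121--138, 2014.

\bibitem{Gar} D.J.H. Garling. Random martingale transform inequalities. In \emph{Probability in Banach spaces 6}, pages 101--119. Birkh\"auser, 1990.

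\bibitem{Haase} M.~Haase. \emph{The functional calculus for sectorial operators}. Birkh\"auser, 2006.

\bibitem{HNVW} T.~Hyt\"onen, J.~van Neerven, M.~Veraar, and L.~Weis. \emph{Analysis in Banach spaces. Vol. II}. Springer, 2017.

\bibitem{KKW} N.J. Kalton, P.C. Kunstmann, and L.~Weis. Perturbation and interpolation theorems for the $H^\infty$-calculus with applications to differential operators. \emph{Math. Ann.}, 336:747--801, 2006.

\bibitem{KL} N.J. Kalton and G.~Lancien. A solution to the problem of $L^p$-maximal regularity. \emph{Math. Z.}, 235:559--568, 2000.

\bibitem{KLW} N.J. Kalton, E.~Lorist, and L.~Weis. Euclidean structures and operator theory in Banach spaces. \emph{Mem. Amer. Math. Soc.}, 288, 2023. arXiv:1912.09347.

\bibitem{LeM} C.~Le~Merdy. A sharp equivalence between $H^\infty$ functional calculus and square function estimates. \emph{J. Evol. Equ.}, 12:789--800, 2012.

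\bibitem{LNVW} E.~Lorist, J.~van Neerven, M.~Veraar, and L.~Weis. Necessary conditions for deterministic and stochastic maximal regularity. arXiv:2608.20266, 2026.

\bibitem{LR} E.~Lorist and F.B. Roodenburg. New thoughts on stochastic maximal regularity: a harmonic analytic approach. arXiv:2612.29345, 2026.

\bibitem{LV} E.~Lorist and M.~Veraar. Singular stochastic integral operators. \emph{Anal. PDE}, 14:1443--1507, 2021.

\bibitem{NVW12} J.~van Neerven, M.~Veraar, and L.~Weis. Stochastic maximal $L^p$-regularity. \emph{Ann. Probab.}, 40:788--812, 2012.

\bibitem{NVW15} J.~van Neerven, M.~Veraar, and L.~Weis. On the $R$-boundedness of stochastic convolution operators. \emph{Positivity}, 19:355--384, 2015.

\bibitem{RY} D.~Revuz and M.~Yor. \emph{Continuous martingales and Brownian motion}. Springer, third edition, 1999.

\bibitem{ST} D.D. Sleator and R.E. Tarjan. A data structure for dynamic trees. \emph{J. Comput. System Sci.}, 26:362--391, 1983.

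\bibitem{St} E.M. Stein. Note on singular integrals. \emph{Proc. Amer. Math. Soc.}, 8:250--254, 1957.

\bibitem{We} L.~Weis. Operator-valued Fourier multiplier theorems and maximal $L_p$-regularity. \emph{Math. Ann.}, 319:735--758, 2001.

\end{thebibliography}
\end{document}
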